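\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\he}{\widehat e}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Rationality of threefolds with elliptic homotopy type]
{Rationality of compact K\"ahler threefolds with elliptic homotopy type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Every simply connected compact K\"ahler threefold with elliptic homotopy
type is shown to be either rational or a conic bundle over a simply
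connected fake quadric. In dimension three, this reduces the question of
Amor\'os and Biswas on rational connectedness to Hirzebruch's question on
fake quadrics. The proof also shows that a smooth rationally connected
threefold is rational if its Betti numbers add up to at most eight.
\end{abstract}

\maketitle

\section{Introduction}

A 1--connected closed manifold $X$ has {\em elliptic homotopy type} when
$\bigoplus_i\pi_i(X)\otimes\bQ$ is finite dimensional. The basic examples
are the homogeneous manifolds, and the 1--connected compact homogeneous
K\"ahler manifolds are rational varieties. One may ask how much of this
geometry is already imposed by the homotopy type.

Amor\'os and Biswas \cite{AB} showed that a 1--connected compact K\"ahler
surface with elliptic homotopy type is $\bP^2$, a Hirzebruch surface, or a
{\em fake quadric}, that is, a minimal surface of general type with
$p_g=q=0$ and $K^2=8$. Hirzebruch's question whether a fake quadric can be
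1--connected is open. In dimension three their answer is numerical.

\begin{thm}[{\cite[Theorem 1.3]{AB}}] \label{t:AB}
For a 1--connected compact K\"ahler threefold, elliptic homotopy type is
equivalent to the conditions $h^{1,1}\le 3$ and $h^{p,q}=0$ for $p\ne q$.
\end{thm}

They used this to single out the Fano threefolds with elliptic homotopy
type. They also asked whether a 1--connected compact K\"ahler manifold with
elliptic homotopy type can fail to be rationally connected
\cite[Question 1.4]{AB}.

The aim of this work is to obtain for threefolds, with no assumption on the
canonical class, the geometric dichotomy that holds for surfaces.

\begin{thm} \label{t:main}
The 1--connected compact K\"ahler threefolds with elliptic homotopy type are
exactly the following:
\begin{enumerate}
\item the smooth projective rational threefolds with $b_2\le 3$ and $b_3=0$;
\item the standard conic bundles over a 1--connected fake quadric whose
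discriminant is empty or an irreducible curve of arithmetic genus one.
\end{enumerate}
\end{thm}

Here a {\em standard conic bundle} is an extremal contraction of a smooth
projective threefold onto a surface. The class (ii) contains
$S\times\bP^1$ for any 1--connected fake quadric $S$, and none of its
members is rationally connected. This gives the following consequence.

\begin{cor} \label{c:main}
A rationally connected smooth projective threefold with elliptic homotopy
type is rational. A 1--connected compact K\"ahler threefold with elliptic
homotopy type that is not rationally connected exists if and only if a
1--connected fake quadric exists.
\end{cor}

We deduce Theorem \ref{t:main} from a statement that allows $b_3\neq 0$.

\begin{thm} \label{t:eight}
Let $X$ be a 1--connected smooth projective threefold with
$H^i(X,\cO_X)=0$ for $i>0$ and $\sum_i b_i(X)\le 8$. Then $X$ is rational,
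or it is as in Theorem \ref{t:main}(ii). In particular, every rationally
connected smooth projective threefold with $\sum_i b_i\le 8$ is rational.
\end{thm}

The sequels of \cite{AB} by Su and Yang \cite{SY} and by Yang \cite{Ya}
deal with Hodge numbers, mainly in dimension four, and Libgober \cite{Li}
gives singular examples. The uniruledness of our threefolds is the easy
part of the theorem. It comes from the known principle that the Picard
number bounds the singularities of a minimal model; see \cite{CZ} and
\cite[Appendix B]{Exc}. The latter reference also studies rationality for
threefolds of Picard number at most two with a full exceptional collection.
The main point here is that rationality follows from the Betti numbers. We
do not decide whether case (ii) occurs, and the question of Amor\'os and
Biswas is left open in higher dimensions.

\medskip

The proof runs the minimal model program, which contracts at most two
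divisors, and keeps track of the Euler characteristic. The difficult
outputs are del Pezzo fibrations of degree at most four, and Fano threefolds
with points of index two or three. We treat them by two--ray games, in the
manner of Takeuchi \cite{Tk}, Corti \cite{Co} and Takagi \cite{Ta}. In index
two, with $h^0(-K)\ge 4$ and $K$ primitive, the links of Section \ref{s:fano}
appear in Takagi's classification. Our argument does not use his tables, and
covers also the remaining cases of index two and a point of index three.

\section{Extremal contractions and Euler characteristics} \label{s:mmp}

A {\em terminal threefold} will mean a complex projective $\bQ$--factorial
threefold with terminal singularities. An {\em extremal contraction} is the
contraction of a $K$--negative extremal ray. We use freely the cone and base
point free theorems and Kawamata--Viehweg vanishing. The topological Euler
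characteristic is denoted by $e$, and the Picard number by $\rho$.

\begin{defn}
A threefold is {\em admissible} if it satisfies the hypotheses of the first
sentence of Theorem \ref{t:eight}.
\end{defn}

An admissible threefold has $\rho=b_2$ and $e=2+2b_2-2h^{1,2}$. The bound on
the Betti numbers reads $b_2+h^{1,2}\le 3$. It means that $e\in\{4,6\}$ if
$b_2=2$, and that $e=8$ if $b_2=3$.

We recall the contractions that will occur.

\begin{thm}[{\cite{Mo}, \cite{Cu}, \cite[Propositions 2.1, 2.3]{Ta}}]
\label{t:contr}
Let $V$ be a terminal threefold that is Gorenstein except possibly at one
point $P$, of type $\frac12(1,1,1)$. Let $f:V\to B$ be an extremal
contraction.
\begin{enumerate}
\item If $V$ is smooth and $\dim B=2$, then $B$ is smooth and $f$ is a conic
bundle with nodal discriminant. If $V$ is smooth and $f$ contracts a divisor
to a curve, then $f$ is the blow--up of a smooth curve in a smooth threefold.
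\item If $f$ is small, then it contracts a single curve, which passes through
$P$. The flip is obtained by blowing up $P$, making an Atiyah flop, and
blowing down a ruled surface to a smooth curve in the smooth locus.
\item Let $f$ contract a divisor $G$ to a point $Q$. If $V$ is Gorenstein
along $G$, then $f$ is the blow--up of $Q$, and $Q$ is
\begin{itemize}
\item[(P1)] a smooth point,
\item[(P2)] a point $xy+z^2+w^k=0$ with $k\ge 2$, or
\item[(P3)] a point $\frac12(1,1,1)$.
\end{itemize}
If $P\in G$, then one of the following holds:
\begin{itemize}
\item[(P4)] $f$ blows up a smooth point with weights $(1,1,2)$;
\item[(P5)] $Q$ is a Gorenstein singular point and $K_V=f^*K_B+G$;
\item[(P6)] $f$ blows up $\{xy+z^2+w^2=0\}/\frac12(1,1,1,0)$ with weights
$\frac12(1,1,1,2)$;
\item[(P7)] $f$ blows up a point $\frac13(1,1,2)$ with weights
$\frac13(1,1,2)$.
\end{itemize}
\end{enumerate}
\end{thm}

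In (P6), the list of \cite{Ta} allows $w^k$ in place of $w^2$. The blow--up
then contains the same singularity with $w^{k-1}$, so our assumption on $P$
forces $k=2$. From the explicit descriptions,
\begin{equation}\label{e:numbers}
(K_V^2G,\ K_VG^2)=(1,2)\ \text{ in (P3) and (P6)},\qquad
=(\tfrac12,\tfrac32)\ \text{ in (P7)}.
\end{equation}

For a Weil divisor $D$ on a terminal threefold, the Riemann--Roch formula
\cite[\S~10]{R1} states that
\begin{align}
\chi(\cO(D))&=\chi(\cO)+\tfrac1{12}D(D-K)(2D-K)+\tfrac1{12}Dc_2+c(D),
\label{e:rr}\\
24\chi(\cO)&=-Kc_2+\textstyle\sum\,(r-\frac1r). \label{e:24}
\end{align}
The sum is over the indices $r$ of the points of the basket; the point $Q$
of (P6) counts as two points of index two. A point of index two where $D$ is
not Cartier contributes $-\frac18$ to $c(D)$. A point of index three
contributes $0$, $-\frac29$ or $-\frac19$, according as $D$ is locally $0$,
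$K$ or $-K$. Miyaoka proved that $Kc_2\ge0$ when $K$ is nef \cite{Mi2}, so
\eqref{e:24} gives:

\begin{lem} \label{l:notnef}
A terminal threefold with $\chi(\cO)=1$ and $\sum(r-\frac1r)<24$ has an
extremal contraction. If $\rho=1$, it is Fano.
\end{lem}

This applies to all the terminal threefolds that we shall obtain from
admissible ones, since they have $\sum(r-\frac1r)\le3$.

Define
$$\he(V)=e(V)-\sum_Q\mu(Q),$$
where $Q$ runs over the Gorenstein singular points of $V$ and $\mu$ is the
Milnor number.

\begin{lem} \label{l:drop}
In Theorem \ref{t:contr}(iii), assume that $V$ has at most one singular
point. Then $\he(V)-\he(B)$ equals $4$ in case {\rm (P2)}, $8$ in case
{\rm (P5)}, and $2$ in the other cases.
\end{lem}

\begin{proof}
Outside (P2) and (P5), we have $e(G)=3$ and no Milnor number changes. In (P2)
with $k=2$ we have $e(G)=4$ and $\mu(Q)=1$. For $k\ge3$ we have $e(G)=3$, and
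the blow--up lowers the Milnor number from $k-1$ to $k-3$.

In case (P5), let $\ell_m$ be the colength of the ideal
${\mathfrak a}_m=f_*\cO_V(-mG)$. The higher direct images vanish for
$m\ge-1$, so for these $m$ formula \eqref{e:rr} gives
$$\ell_m=\tfrac1{12}m(m+1)(2m+1)G^3+\tfrac m{12}Gc_2+\tfrac1{16}(1-(-1)^m).$$
From $\ell_{-1}=0$ and $\ell_1=1$ we get $Gc_2=G^3=\frac32$. Therefore
\begin{equation}\label{e:hilb}
\sum_{m\ge0}(\ell_{m+1}-\ell_m)t^m=\frac{1-t^3}{(1-t)^3(1-t^2)}\,.
\end{equation}
Write the germ at $Q$ as a compound Du Val hypersurface $\phi(x,y,z,w)=0$.
As $\ell_2=4$, we may take $w\in{\mathfrak a}_2$. Give the coordinates the
weights $(1,1,1,2)$, and let $k$ be the weighted order of $\phi$. The ideal
${\mathfrak b}_m$ generated by the monomials of weight at least $m$ is
contained in ${\mathfrak a}_m$. Its colength is given by \eqref{e:hilb} with
$t^k$ in place of $t^3$. Hence $k\ge3$. If $k\ge4$, a general hyperplane
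section through $Q$ would not be Du Val. So $k=3$,
${\mathfrak a}_m={\mathfrak b}_m$ for all $m$, and $f$ is the weighted
blow--up.

The weighted blow--up of $\bC^4$ has a single orbifold point, of type
$\frac12(1,1,1,1)$. This must be $P$, and there the orbifold chart induces
the smooth index one cover of $V$. Thus $V$ is a smooth suborbifold near $G$.

The number $\he(V)-\he(B)=e(G)-1+\mu(Q)$ is the difference between the Euler
characteristics of the part of $V$ over a Milnor ball and of a smoothing
inside the ball. Neither changes when $\phi$ is slightly perturbed by terms
of weight three, and no new singular point appears in the ball. We may
therefore assume that the weight three part of $\phi$ is $wx+\phi_3(x,y,z)$,
with $\phi_3$ a general cubic. Then $Q$ is of type $D_4$, so $\mu(Q)=4$. The
surface $G$ is the disjoint union of $\bC^2$ and a curve made of three
concurrent lines, so $e(G)=5$.
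\end{proof}

A flop of terminal threefolds preserves the analytic singularities, $\rho$
and $e$ \cite{Ko}. It also preserves the numbers $KDD'$. In particular, a
flop of an admissible threefold is admissible. We denote a divisor and its
transform under a flop by the same letter. The two--ray game will be used in
the following form.

\begin{lem} \label{l:link}
Let $\pi:W\to V$ and $f:V\to B$ be extremal contractions of terminal
threefolds. Suppose that $\pi$ contracts a divisor $E$ to a point, that $f$
is not small, and that $-K_W$ is nef and big over $B$. Then one of the
following holds.
\begin{enumerate}
\item There is a crepant contraction of $W$ over $B$ with prime exceptional
divisor $G\ne E$. One has $K_W^2G=0$, and a dense subset of $G$ is covered by
contracted curves $\gamma$ with $K_W\gamma=0$, $E\gamma\ge1$ and
$G\gamma\ge-2$.
\item There are a map $W\dashrightarrow W'$ over $B$, which is an isomorphism
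or a flop, and an extremal contraction $\pi':W'\to V'$ over $B$. If $\pi'$ is
divisorial, its exceptional divisor $G$ is not $E$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $R$ be the second ray of the cone of curves of $W/B$. If $K_WR<0$, take
$W'=W$ and contract $R$. Otherwise $K_WR=0$, which forces $ER>0$.

If in the latter case $R$ is divisorial, its divisor $G$ meets $E$ in a curve,
on which $-K_W$ is positive. So $G$ is contracted to a curve. Over a general
point of that curve, the contraction is transversally the minimal resolution
of a Du Val point. The components of the general fibres give (i). If $R$ is
small, flop it; the other ray of $W'/B$ is then $K$--negative.

Finally, if $G=E$ in (ii), then $E$ is negative on both rays of $W'/B$. It
then contains every curve contracted in $B$, which is impossible because $f$
is not small.
\end{proof}

To check nefness we use the following remark. Let $\pi$ contract $E$ to the
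point $P$, and let $\widetilde C$ be the strict transform of a curve $C$.
Then
\begin{equation}\label{e:smoothcurve}
E\widetilde C\le1\qquad\text{if $C$ is smooth.}
\end{equation}
Indeed, if $P\in C$, a local function vanishing to order one on $C$ at $P$
pulls back to a function vanishing along $E$.

\begin{prop} \label{p:smoothing}
Let $Y$ be a terminal Fano threefold with $\rho=1$, whose non--Gorenstein
points are as $Q$ in {\rm (P3), (P6)} or {\rm (P7)}. Then $Y$ deforms over a
disk to terminal Fano threefolds $Y_t$, $t\ne0$, with the same basket, with
only cyclic quotient singularities, and with $\rho(Y_t)=1$ and
$e(Y_t)=\he(Y)$. If all these $Y_t$ are rational, so is $Y$.
\end{prop}

\begin{proof}
A terminal Fano threefold without points of type $cAx/4$ has a
$\bQ$--smoothing \cite{Na}, \cite{Sa}. The local Milnor fibres have no reduced
rational cohomology below degree three, so $b_2$ is unchanged. The Milnor
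fibre in (P6) is homotopy equivalent to the suspension of
${\mathbb R}\bP^2$, and has $e=1$. This gives the value of $e(Y_t)$.

Terminal Fano threefolds are rationally connected. In an algebraic family of
rationally connected, possibly singular, projective threefolds, the rational
members are parametrized by a countable union of closed subsets \cite{dFF}.
Applied to the Hilbert scheme, this proves the last assertion.
\end{proof}

\begin{cor} \label{c:gor}
A Gorenstein terminal Fano threefold with $\rho=1$ and $\he\ge-2$ is rational.
\end{cor}

\begin{proof}
Its smoothings have $\rho=1$ and $h^{1,2}\le3$. By \cite[\S~12.2]{IP}, such a
Fano threefold is $\bP^3$, a quadric, a del Pezzo threefold of degree $4$ or
$5$, or has index one and genus $9$, $10$ or $12$. All of these are rational.
\end{proof}

\section{Conic bundles and del Pezzo fibrations} \label{s:fibr}

A smooth projective geometrically rational surface over $\bC(t)$ has a
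rational point \cite{GHS}. If it has $K^2\ge5$, it is rational over $\bC(t)$
\cite{Is}. In particular, a del Pezzo fibration of degree $d\ge5$ over
$\bP^1$ is rational.

We also need that a minimal surface of general type contains at most
$\frac29(3c_2-K^2)$ disjoint smooth rational curves
\cite[Proposition 2.1.1]{Mi1}. Thus a fake quadric contains none.

\begin{prop} \label{p:conic}
An admissible standard conic bundle $X\to S$ is rational, or it is as in
Theorem \ref{t:main}(ii).
\end{prop}

\begin{proof}
The surface $S$ is 1--connected, with $p_g=0$ and $b_2(S)=b_2(X)-1\le2$. So it
is $\bP^2$, a Hirzebruch surface or a fake quadric \cite[\S~3]{AB}. Let
$\Delta$ be the discriminant. The fibres over its smooth points have $e=3$ and
all other fibres have $e=2$. Hence $e(X)=2e(S)-\Delta(K_S+\Delta)$, that is,
\begin{equation}\label{e:disc}
\Delta(K_S+\Delta)=2h^{1,2}(X).
\end{equation}

If $S=\bP^2$, then $h^{1,2}\le1$ and so $\deg\Delta\le3$. In the other cases
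$h^{1,2}=0$. On a Hirzebruch surface write $\Delta=a\sigma+bF$, with $F$ a
fibre and $\sigma$ a section of square $-n$. Then \eqref{e:disc} becomes
$(a-1)(2b-2-na)=2$, so $\Delta F=a\le3$. In both situations a pencil of
rational curves on $S$ makes $X$ birational to a conic bundle surface over
$\bC(t)$ with at most three singular fibres. This surface has $K^2\ge5$, so
$X$ is rational.

On a fake quadric every component $\Delta_i$ has $p_a(\Delta_i)\ge1$. By
\eqref{e:disc}, the components are disjoint and have $p_a=1$. As $K_S$ is
ample, $\Delta_i^2<0$. Since $\rho(S)=2$, there is at most one component.
\end{proof}

\begin{prop} \label{p:dpgor}
Let $f:V\to\bP^1$ be an extremal contraction of a Gorenstein terminal
threefold with $\he(V)\in\{4,6\}$. Then the degree $d$ of the general fibre is
at least $5$.
\end{prop}

\begin{proof}
Suppose that $d\le4$. The fibres are irreducible. They are reduced because $V$
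is factorial \cite{Cu} and $f$ has a section. The anticanonical ring of an
integral Gorenstein del Pezzo surface of degree $4$, $3$, $2$ or $1$ presents
it, respectively, as an intersection of two quadrics, a cubic, a quartic in
$\bP(1,1,1,2)$, or a sextic in $\bP(1,1,2,3)$. The surface avoids the singular
points of the ambient space \cite{HW}, \cite{R2}. So $V$ is a complete
intersection in a bundle of weighted projective spaces, with tautological class
$\xi=-K_{V/\bP^1}$.

The generators of $\bigoplus f_*\cO(m\xi)$, modulo decomposable elements, form
a sum of line bundles $\cO(a_i)$, of weights $w_i$. The relations form a sum of
line bundles $\cO(b_j)$, of weights $d_j$. Let $F$ be a fibre. The Euler
sequence and adjunction give, for the virtual tangent bundle,
\begin{equation}\label{e:chern}
\begin{gathered}
c(V)=(1+2F)\,\frac{\prod_i(1+w_i\xi-a_iF)}{\prod_j(1+d_j\xi-b_jF)}\,,\qquad
\sum a_i=\sum b_j\,,\\
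\xi^2F=d,\qquad \xi^3=d\Big(\sum\frac{a_i}{w_i}-\sum\frac{b_j}{d_j}\Big).
\end{gathered}
\end{equation}
Let $s$ be the sum of the $a_i$ of weight one. For $d\le2$, the coefficients of
the pure powers of the variables of higher weight vanish nowhere. This
determines the other numbers:
$$
\begin{array}{c|c|c|c|c}
d & a_i\text{ with }w_i>1 & \sum b_j & \xi^3 & c_3(V)\\ \hline
4 & & s & 2s & 16+4s\\
3 & & s & 2s & 18+8s\\
2 & s & 2s & 2s & 20+18s\\
1 & 2s,\ 3s & 6s & 2s & 22+60s
\end{array}
$$
For a local complete intersection with isolated singularities,
$c_3(V)=\he(V)$ \cite{Su}. The only possibility is therefore $d=4$, $s=-3$.
(Quartic del Pezzo fibrations with few singular fibres are studied in
\cite{HT}.)

Order the numbers so that $a_1\ge\dots\ge a_5$ and $b_1\ge b_2$; then
$b_1\ge-1$. The coefficient of $x_ix_k$ in the quadric $Q_j$ has degree
$a_i+a_k-b_j$. The generic fibre has Picard group $\bZ K$, so it contains
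neither a conic nor a line. Thus $Q_1$ does not vanish on the plane
$x_1=x_2=0$, and the $Q_j$ do not both vanish on the line $x_1=x_2=x_3=0$. This
gives $2a_3\ge b_1$ and $2a_4\ge b_2$. Consequently
$$a_3\ge0,\qquad a_3+a_4\ge-1,\qquad a_5\le-2,$$
the last because $a_4+a_5\le-3$.

If $(0,0,0,0,1)$ lies on the generic fibre, smoothness there requires
$a_1+a_2+2a_5\ge b_1+b_2=-3$. Adding $a_3+a_4\ge-1$ gives $a_5\ge-1$, which is
false. If it does not, then $2a_5\ge b_2$, so $b_1\ge1$. In that case
$-3=\sum a_i\ge\frac32b_1+b_2>-3$, again a contradiction.
\end{proof}

We turn to threefolds with a point $P$ of type $\frac12(1,1,1)$. Let $\Lambda$
be $\bC$ or the local ring of a point of $\bP^1$, and let $V$ be a threefold
projective over $\Lambda$, smooth away from $P$. Let $X\to V$ be the blow--up of
$P$. Its exceptional divisor is $E\cong\bP^2$, with $E|_E=\cO(-2)$ and
$-K_X|_E=\cO(1)$.

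Put $R(V)=\bigoplus_m H^0(-mK_V)$, and define $R(X)\subset R(V)$ likewise. Near
$P$, an element of $R(V)$ of degree $m$ is a function on $\bC^3$ with the parity
of $m$. It lies in $R(X)$ if and only if it has order at least $m$, and then its
restriction to $E$ is its term of degree $m$. The next lemma reverses the
projection underlying the quadratic involutions of \cite{CPR}.

\begin{lem} \label{l:double}
Suppose that $-K_X$ is generated by sections $x_0,\dots,x_k$ defining a
morphism of degree two onto $\bP^k_\Lambda$. The image of $E$ is then a plane
$t=0$, where $t$ is a linear form if $\Lambda=\bC$ and a uniformizer otherwise.
If the divisor of $t$ on $V$ is prime, then
$$R(V)=\Lambda[x_0,\dots,x_k,w]/(tw^2+pw-h),\qquad \deg w=2,\quad
p,h\in\Lambda[x].$$
\end{lem}

\begin{proof}
The Stein factorization is a normal double cover. Hence
$R(X)=\Lambda[x]\oplus\Lambda[x]y$, with $\deg y=k=2+\deg t$ by the Hurwitz
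formula. Subtracting a polynomial, we may assume that $y|_E=0$. The equation of
the cover then reads $y(y+p)=th$. As $t$ is prime in $R(V)$, it divides one of
the two factors. Replacing $y$ by $-y-p$ if necessary, write $y=tw$. Then
$tw^2+pw=h$.

Since $w\notin R(X)$, we have $w(P)\ne0$. Three of the $x_i$ are coordinates on
the chart $\bC^3$ at $P$. So, for $j\ge1$, every form of degree $m-2j$ is the
initial term at $P$ of an element of degree $m$ of $w^j\Lambda[x]$. It follows
that $R(V)=R(X)[w]=\Lambda[x,w]$. The element $w$ is quadratic over the fraction
field of $\Lambda[x]$, and is not integral over $\Lambda[x]$ because $R(X)$ is
normal. Hence the relation found is irreducible and generates all relations.
\end{proof}

\begin{prop} \label{p:dphalf}
Let $X$ be admissible with $b_2=3$, let $\pi:X\to V$ be of type {\rm (P3)}, and
let $f:V\to\bP^1$ be an extremal contraction. Then the degree $d$ of the general
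fibre of $f$ is at least $5$.
\end{prop}

\begin{proof}
Suppose that $d\le4$. Let $\Lambda$ be the local ring of $\bP^1$ at $f(P)$, with
uniformizer $t$. Let $V_0$ be the reduced fibre through $P$, which is
irreducible, and let $G$ be its strict transform. The corresponding fibre of $X$
is $F=mG+nE$.

\smallskip
{\em Step 1: $m=1$.} There is a section, so $m=1$ or $n=1$. Intersecting with a
line of $E$ shows that $m$ divides $2n$. If $m>1$, then $2G=F-E$ and
$G^3=-\frac12$, which is impossible on a smooth threefold.

\smallskip
{\em Step 2: $-K_X$ is nef over $\bP^1$.} Over $\Lambda$, take a section of
$-K_V$ not divisible by $t$. Its divisor $S$ does not contain $V_0$, and its
divisor on $X$ is $\widetilde S+jE$ with $j\ge0$. Let $\widetilde C$ be a curve
in a fibre with $K_X\widetilde C>0$. It meets $E$ without lying in it, so its
image $C$ lies in $S\cap V_0$.

The module $H^1(\cO_S)\cong H^2(\omega_V)$ is free of rank one over $\Lambda$.
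It surjects onto $H^1(\cO_C)$, since the fibres of $S$ are curves. So
$p_a(C)\le1$, and $E\widetilde C={\rm mult}_PC\le2$. The integer
$K_X\widetilde C=K_VC+\frac12E\widetilde C$ is then less than $1$, a
contradiction.

\smallskip
{\em Step 3: the link.} Apply Lemma \ref{l:link}. The generic fibre has Picard
number one, and smooth threefolds have no small extremal contractions. So in both
cases of that lemma the contraction is divisorial and vertical, and it contracts
our divisor $G$. Note that $K_X^2G=d-n$.

In case (i) we get $d=n$, and $n\le2$ because $G\gamma=-nE\gamma$. In case (ii),
if $\pi'$ is not of type (P3), then $V'$ is Gorenstein with $\he(V')\in\{4,6\}$,
against Proposition \ref{p:dpgor}. So $\pi'$ is of type (P3). Step 1 applied to
$V'$ gives $n=1$, and $K^2G=1$ gives $d=2$.

In all cases $d\le2$. With the notation of Step 2,
$$0\le -K_X\widetilde SG=d-n-2nj,$$
so $j=0$. This says that the restriction map
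\begin{equation}\label{e:restr}
H^0(-K_X)/tH^0(-K_X)\cong\bC^{d+1}\longrightarrow H^0(E,\cO(1))
\end{equation}
is injective. Let $Z={\rm Proj}\,R(X)$, taken over $\Lambda$, and let $Z_0$ be
its closed fibre. The threefold $Z$ is Gorenstein and canonical, and $-K_X$ is
the pullback of $-K_Z$.

\smallskip
{\em Step 4: the equation for $d=2$.} Now \eqref{e:restr} is bijective, so
$|-K_Z|$ is free along the image of $E$. In case (i) this image is all of $Z_0$.
In case (ii) the rest of $Z_0$ is the image of the plane contracted by $\pi'$, to
which the same argument applies. So $-K_X$ is free. By Lemma \ref{l:double},
over $\Lambda$ the threefold $V$ is given in $\bP(1,1,1,2)$ by $tw^2+pw=h$.

\smallskip
{\em Step 5: the equation for $d=1$.} Here $G$ is contracted in $Z$ and $n=1$,
so $Z_0$ is integral. Thus $R(X)$ has generators $u,v,x,y$ of degrees $1,1,2,3$,
with a relation expressing $y^2$ as a monic cubic in $x$.

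On $E$ the linear forms $u,v$ are independent, and $x$ does not vanish at their
common zero. In a suitable third coordinate $\sigma$, the form $x|_E$ is
$\sigma^2$ plus a form in $u,v$. Then $y^2|_E$ is even in $\sigma$ and contains
$\sigma^6$, so $y|_E$ is odd in $\sigma$. Add a form in $u,v$ to $x$, and change
the sign of $y$ if needed, so that $y=\sigma x$ on $E$. The relation becomes
$$y^2=x^3+px^2+th_4x+th,\qquad p,h_4,h\in\Lambda[u,v].$$
The crepant divisor $G$ maps into the singular locus of $Z$, and hence into that
of $Z_0$, which is $x=y=0$. So $x=tx'$ and $y=ty'$ in $R(V)$. It follows that $h$
vanishes on $V_0$. Since $u,v$ are independent there, $h=th_6$, and
\begin{equation}\label{e:sextic}
y'^2=tx'^3+px'^2+h_4x'+h_6.
\end{equation}
As $x'\notin R(X)$, we have $x'(P)\neq0$. From $y'x=yx'$, the initial term of
$y'$ at $P$ is a nonzero multiple of $\sigma$. So every form in $u,v,\sigma$ of
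degree $m-2j$, with $j\ge1$, is the initial term of a polynomial of degree $m$ in
$u,v,x,x',y'$. Hence $u,v,x',y'$ generate $R(V)$, and \eqref{e:sextic} is the
equation of $V$ over $\Lambda$.

\smallskip
{\em Step 6: the Euler characteristic.} The other fibres of $f$ are integral and
Gorenstein. So $V$ is a smooth suborbifold of codimension one in a bundle of
weighted projective spaces, and \eqref{e:chern} computes its orbifold Chern
classes. The only change is that the coefficient of the pure power of the weight
two variable has one simple zero. We obtain
$$
\begin{array}{c|c|c|c|c}
d & a_i\text{ with }w_i>1 & b & \xi^3 & c_3(V)\\ \hline
2 & s+1 & 2s+1 & 2s+1/2 & 67/2+18s\\
1 & 2s+1,\ 3s+1 & 6s+2 & 2s+1/2 & 99/2+60s
\end{array}
$$
By the orbifold Gauss--Bonnet formula, $c_3(V)=e(V)-\frac12=\frac{11}2$. No
integer $s$ gives this value.
\end{proof}

\section{Fano threefolds with few quotient singularities} \label{s:fano}

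In this section $Y$ is a terminal Fano threefold with $\rho=1$. Its singular
locus consists of one point $\frac12(1,1,1)$, of two such points, or of one point
$\frac13(1,1,2)$. Let $r\in\{2,3\}$ be the index of these points, and put
$h^0(-K_Y)=g+2$. By \eqref{e:rr} and \eqref{e:24},
$$(-K_Y)^3=2g-2+\tau,\qquad\text{where }\tau=\tfrac12,\ 1,\ \tfrac23
\text{ respectively}.$$
In particular $g\ge1$. Let $\pi:W\to Y$ be the blow--up of type (P3) or (P7) of
one singular point, with exceptional divisor $E$. Thus
$K_W=\pi^*K_Y+\frac1rE$.

On $Y$ the term $c(D)$ of \eqref{e:rr} lies in $[-\frac14,0]$. A nonzero torsion
class would have $\chi=0$ by vanishing, and $\chi\ge\frac34$ by \eqref{e:rr}. So
the class group of $Y$ is generated by an ample class $A$. Write $-K_Y=qA$. Then
$A^3\ge1/r$, and $q$ is prime to $r$.

\begin{lem} \label{l:mobile}
The system $|-K_Y|$ has no fixed component, and the image of the map that it
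defines has dimension at least two.
\end{lem}

\begin{proof}
If $q=1$, all members are prime divisors and both claims follow from $g\ge1$. Let
$q\ge2$. Since $Ac_2>0$ by \eqref{e:24}, for $0\le k<q$ we have
$$h^0(qA)-h^0(kA)\ge\tfrac1{12}(13q^2-9q+2)A^3-\tfrac14>0.$$
So there is no fixed component. If the image were a curve, a general member would
have at least $g+1$ components. Then $g+1\le q$, and
$q^3/3\le(-K_Y)^3\le2q-3$, which is false.
\end{proof}

\begin{lem} \label{l:nef}
Every irreducible curve in the base locus of $|-K_Y|$ is smooth and rational. The
divisor $-K_W$ is nef.
\end{lem}

\begin{proof}
Let $C$ be the curve cut out by two general sections $s_1,s_2$ of $-K_Y$. Their
Koszul complex is exact on the orbifold charts of $Y$. Dualizing it gives an
exact sequence
$$0\longrightarrow\cO(K_Y)\longrightarrow\cO_Y^{\oplus2}\longrightarrow
\cO(-K_Y)\longrightarrow\omega_C\longrightarrow0.$$
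By vanishing, $H^0(\omega_C)=H^0(-K_Y)/\langle s_1,s_2\rangle$ and
$h^0(\cO_C)=1$.

Let $\Gamma$ be a base curve with $p_a(\Gamma)>0$. A nonzero section of
$\omega_\Gamma\subset\omega_C$ gives a section of $-K_Y$ that is not in
$\langle s_1,s_2\rangle$ and vanishes on $C\setminus\Gamma$. On the other hand,
the part of $C$ outside the base locus maps to a dense subset of a general
codimension two linear section of the anticanonical image. By Lemma
\ref{l:mobile}, this section spans the linear space $s_1=s_2=0$. This
contradiction proves the first claim.

For $S\in|-K_Y|$, the divisor $\pi^*S-\frac1rE$ is effective and anticanonical.
Also, $-K_W$ is ample on $E$. So a $K_W$--positive curve would be the strict
transform $\widetilde\Gamma$ of a base curve. But \eqref{e:smoothcurve} gives
$K_W\widetilde\Gamma\le K_Y\Gamma+\frac1r\le0$.
\end{proof}

The spectrum of $R(Y)=\bigoplus H^0(-mK_Y)$ is smooth away from its vertex. If it
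is a hypersurface of degree $k$, then $h^{1,2}(Y)$ is the dimension of the
Jacobian ring in degree $k-1$ \cite{St}. We shall meet four cases:
\begin{equation}\label{e:four}
\begin{array}{c|c|c|c}
Y & g & \tau & h^{1,2}\\ \hline
Y_{12}\subset\bP(1,1,1,4,6) & 1 & 1/2 & 111\\
Y_{8}\subset\bP(1,1,1,2,4) & 1 & 1 & 64\\
Y_{10}\subset\bP(1,1,1,3,5) & 1 & 2/3 & 85\\
Y_{5}\subset\bP(1,1,1,1,2) & 2 & 1/2 & 38
\end{array}
\end{equation}

\begin{lem} \label{l:g1}
If $g=1$, then $Y$ is one of the first three hypersurfaces in \eqref{e:four}.
\end{lem}

\begin{proof}
We regard $Y$ as a smooth orbifold, and first show that the base locus of
$|-K_Y|$ is finite. The curve $C$ of Lemma \ref{l:nef} is connected and has
anticanonical degree $\tau\le2/r$. If there were a base curve $\Gamma$, we would
have $C=C_1+\Gamma$, where both curves have degree $1/r$ and $C_1$ moves in a
covering family. Then $C_1$ is not rational, since covering rational curves on a
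terminal threefold have anticanonical degree at least two. Its normalization has
an orbifold point, because its degree is not an integer. As $\omega_C=-K_Y|_C$ and
$C_1$ meets $\Gamma$, adjunction gives $\frac1r>1-\frac1r$, a contradiction.

So a basis $x_0,x_1,x_2$ of $H^0(-K_Y)$ cuts out a finite subscheme $\Sigma$ of
the orbifold, of degree $\tau$. At a point of index two these sections vanish. At
a point $\frac13(1,1,2)$ with coordinates $x,y,z$, they lie in the ideal
$(x,y,z^2)$. These conditions already account for degree $\tau$, so they define
$\Sigma$.

The ring $R(Y)$ is Gorenstein with $a$--invariant $-1$. Hence
$\overline R=R(Y)/(x_0,x_1,x_2)$ is Gorenstein of dimension one, with
$a$--invariant $2$. It embeds in $T=\bigoplus_{m\in\bZ}H^0(\Sigma,-mK_Y)$. By
\eqref{e:rr}, its Hilbert function is the same as for the hypersurface in
\eqref{e:four} with the same $g$ and $\tau$.

If $\tau=\frac12$, then $T=\bC[\theta^{\pm1}]$ with $\deg\theta=2$. The Hilbert
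function forces $\overline R=\bC[\theta^2,\theta^3]$.

If $\tau=\frac23$, then $T=\bC[\theta^{\pm1},\epsilon]/(\epsilon^2)$ with
$\deg\theta=3$ and $\deg\epsilon=2$. The Hilbert function forces
$\overline R=\bC[\theta,\theta\epsilon]$.

If $\tau=1$, then $T=\bC[\theta^{\pm1}]^2$ with $\deg\theta=2$. The ring
$\overline R$ has dimension one in degree two, and agrees with $T$ in higher
degrees. Its generator of degree two has both components nonzero: otherwise
$(1,0)$ would lie in the socle of $T/\overline R$, which is in degree two. So
$\overline R$ has two generators, of degrees $2$ and $4$.

In each case $R(Y)$ has five generators of the stated weights, and the lemma
follows.
\end{proof}

\begin{prop} \label{p:fano}
Suppose that $b_3(Y)\le2$. Then $W$, or a flop of $W$, has an extremal
contraction that is not of type {\rm (P3), (P6)} or {\rm (P7)}.
\end{prop}

\begin{proof}
By Lemma \ref{l:g1}, $g\ge2$. Put $\delta=(-K_W)^3$, $\alpha=K_W^2E$ and
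$\beta=K_WE^2$; the last two are given by \eqref{e:numbers}. We have
$\delta=q^3A^3-\alpha/r$. This equals $2g-2$ if $\tau=\frac12$, and $2g-\frac32$
otherwise. So $-K_W$ is nef and big, and Lemma \ref{l:link} applies over a point.

Suppose the proposition fails. Then we are in case (i) of that lemma, or in case
(ii) with $\pi'$ of type (P3), (P6) or (P7). Since $G\ne E$, we may write
$$G\equiv-zK-uE,\qquad z,u\in\bQ,\quad z\ge1/q.$$
In case (i), $K^2G=0$ gives $z\delta=u\alpha$, and $G\gamma\ge-2$ gives $u\le2$.

In case (ii), put $\alpha'=K^2G$ and $\beta'=KG^2$. Computing $K^2G$, and the
determinant of the form $-KDD'$ in the bases $(K,G)$ and $(K,E)$, we find
$$z\delta=\alpha'+u\alpha,\qquad
u^2=\frac{\delta\beta'+\alpha'^2}{\delta\beta+\alpha^2}\,.$$
If $\alpha'\le\alpha$, then $|u|\le1$. Otherwise $\alpha=\frac12$, $\alpha'=1$ and
$\delta\ge\frac52$, so $u^2\le\frac32$ and $z\delta<2$.

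In all cases $q^3/3-\frac12\le\delta\le2q$, whence $q\le2$ and $\delta\le4$. If
$\alpha'>\alpha$, this forces $\delta=\frac52$ and $u^2=\frac32$, which is
impossible for rational $u$. Therefore $z\delta\le2\alpha$. For $r=3$ this
contradicts $z\delta\ge\frac54$. Hence $r=2$ and $q=1$, and all the inequalities
leading to $2\le z\delta\le2$ are equalities. So $\tau=\frac12$ and $g=2$, the
threefold $W$ is smooth, and
$$-K\sim2E+G\ \text{ in case (i)},\qquad -K\sim E+G\ \text{ in case (ii)}.$$

In case (i) we have $(E+G)\gamma=-1$, so $h^0(-K-E)=h^0(E)=1$. In case (ii) both
$E$ and $G$ are exceptional, so $h^0(-K-E)=h^0(-K-G)=1$. Since $h^0(-K)=4$, the
anticanonical system cuts out all lines on the plane $E\subset W$, and in case (ii)
also on the plane $G\subset W'$. In the anticanonical model, the images of these
planes cover a member of $|-K|$. Hence $|-K_W|$ is free, and it defines a morphism
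of degree $\delta=2$ onto $\bP^3$.

As $q=1$, every member of $|-K_Y|$ is prime. By Lemma \ref{l:double}, $Y$ is the
quintic in \eqref{e:four}. This contradicts $b_3(Y)\le2$.
\end{proof}

\section{Compact K\"ahler threefolds with elliptic homotopy type}

We now put the previous sections together.

\begin{proof}[Proof of Theorem \ref{t:eight}]
Let $X$ be admissible. Lemma \ref{l:notnef} provides all the extremal
contractions used below. We go through the values of $b_2(X)$, and show in
particular that $X$ is rational when $b_2(X)\le2$.

\smallskip
$b_2(X)=1$:\, Then $X$ is Fano with $e(X)\ge0$, and Corollary \ref{c:gor} applies.

\smallskip
$b_2(X)=2$:\, Let $X\to V$ be an extremal contraction. If $\dim V\le2$, then $X$
is rational by Propositions \ref{p:conic} and \ref{p:dpgor}. If $V$ is a smooth
threefold, it is admissible with $b_2=1$, hence rational. In type (P2) we have
$\he(V)\ge0$ by Lemma \ref{l:drop}, and Corollary \ref{c:gor} applies. In type
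(P3), Proposition \ref{p:fano} shows that $X$, or a flop of $X$, falls under one
of the cases just treated.

\smallskip
$b_2(X)=3$:\, Let $\pi:X\to V$ be an extremal contraction. If $V$ is a surface, we
use Proposition \ref{p:conic}. If $V$ is a smooth threefold, it is admissible with
$b_2=2$. So we may assume that $\pi$ is of type (P2) or (P3), and contracts $E$ to
the point $P$. We show that $X$ is then rational. Choose an extremal contraction
$f:V\to B$.

(a) If $f$ is small, then by Theorem \ref{t:contr}(ii) the flip is admissible with
$b_2=2$.

(b) If $B$ is a curve, then $B=\bP^1$. By Proposition \ref{p:dpgor} or
\ref{p:dphalf}, the general fibre has degree at least five.

(c) Suppose that $B$ is a surface, or that $f$ contracts a divisor to a curve. As
$f$ is extremal, all its fibres have dimension at most one. Since
$R^1f_*\cO_V=0$, every curve $C$ in a fibre is smooth and rational. If $r\le2$ is
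the index of $P$, then $K_X=\pi^*K_V+\frac1rE$ and $K_VC\le-\frac1r$. By
\eqref{e:smoothcurve}, $-K_X$ is nef over $B$. It is trivial only on finitely
many contracted curves, all lying over $f(P)$.

So we are in case (ii) of Lemma \ref{l:link}. We get an admissible $X'$ and an
extremal contraction $\pi':X'\to V'$ over $B$. The only divisor mapped to a point
of $B$ is $E$. Hence, if $\pi'$ is birational, it contracts a divisor to a curve,
and $V'$ is admissible with $b_2=2$. Otherwise $V'$ is a smooth surface, and
$V'\to B$ is a birational morphism that contracts a curve. This curve is smooth
and rational, because the higher direct images of $\cO_{X'}$ on $V'$ and on $B$
vanish. Thus $V'$ is not a fake quadric, and $X'$ is rational by Proposition
\ref{p:conic}.

(d) Suppose that $f$ contracts a divisor to a point, so that $B$ is Fano with
$\rho=1$. By Theorem \ref{t:contr}, Lemma \ref{l:drop} and $e(X)=8$, the
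possibilities are as follows:
$$
\begin{array}{c|c|c|c}
\pi & f & \text{indices in the basket of }B & \he(B)\\ \hline
{\rm (P2)} & {\rm (P1),\ (P2)} & \text{none} & 2,\ 0\\
{\rm (P3)} & {\rm (P4),\ (P5)} & \text{none} & 4,\ -2\\
{\rm (P2)} & {\rm (P3)} & 2 & 2\\
{\rm (P3)} & {\rm (P1),\ (P2)} & 2 & 4,\ 2\\
{\rm (P3)} & {\rm (P3),\ (P6),\ (P7)} & (2,2)\text{ or }3 & 4
\end{array}
$$
In the first two rows $B$ is rational by Corollary \ref{c:gor}. For the others, it
suffices to prove that each deformation $Y=B_t$ given by Proposition
\ref{p:smoothing} is rational.

In the third and fourth rows, the blow--up of the singular point of $Y$ is smooth
and rationally connected, with $b_2=2$ and $e\ge4$. It is admissible, hence
rational.

In the last row $e(Y)=4$, so $b_3(Y)=0$. Proposition \ref{p:fano} gives a threefold
$W'$ birational to $Y$, with an extremal contraction $f'$ that is not of type (P3),
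(P6) or (P7). This $W'$ has $\rho=2$, $e=6$, and a single singular point, of type
$\frac12(1,1,1)$. Its blow--up $X'$ is admissible with $b_2=3$. The contractions
$X'\to W'$ and $f'$ fall under (a), (b), (c), or the second or fourth row of (d).
So $X'$ is rational, and so is $Y$.

\smallskip
Finally, a smooth projective rationally connected threefold is 1--connected, has no
holomorphic forms of positive degree, and does not map onto a surface of general
type. This gives the last assertion of the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $X$ be a 1--connected compact K\"ahler threefold with elliptic homotopy type.
By Theorem \ref{t:AB} it has $h^{2,0}=0$, so it is projective. The same theorem
shows that it is admissible with $b_3=0$. By Theorem \ref{t:eight} it belongs to
(i) or (ii).

Conversely, the threefolds in (i) and (ii) are 1--connected and have $h^{i,0}=0$
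for $i>0$; for a conic bundle these invariants are those of the base. In case (ii)
we have $b_2=3$, and $b_3=0$ by \eqref{e:disc}. So all of them have elliptic
homotopy type by Theorem \ref{t:AB}.
\end{proof}

\begin{rem}
The class (i) is much larger than its Fano part. It contains the blow--up of
$\bP^3$ along a smooth rational curve of any degree $k$, which has
$(-K)^3=62-8k$. So it has infinitely many deformation types.
\end{rem}

\end{document}
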